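\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ld}{\frac{\delta U}{\delta m}}
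\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tod}{\stackrel{d}{\Longrightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Non-linear functionals of empirical measures under mixing]{Central limit theorem over non-linear functionals of empirical measures under the optimal mixing rate, with applications to Harris chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jourdain and Tse proved a central limit theorem for functionals of the empirical measure of an i.i.d.\ sample whose linear functional derivative is H\"older continuous in total variation with exponent $\alpha>1/2$. We remove their assumption of continuity in the Wasserstein distance, and we replace independence by the absolute regularity rate $\beta(k)=o(k^{-1/(2\alpha+1)})$ together with linear growth of the variances of partial sums. The functional then has the same fluctuations as its linearisation. The rate is optimal: the result fails when $o$ is replaced by $O$, even for pairwise independent samples. For Harris ergodic Markov chains we deduce a necessary and sufficient condition: the central limit theorem holds for the whole class of nonlinear functionals if and only if it holds for the linear ones.
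\end{abstract}

\maketitle

\section{Introduction and notations}

The central limit theorem (CLT) has been extended both to dependent observations and to nonlinear statistics. In the first direction, sharp conditions are known: see Doukhan, Massart and Rio \cite{DMR} for mixing sequences, and Chen \cite{Chen} and Bednorz, {\L}atuszy\'nski and Lata{\l}a \cite{BLL} for Markov chains. The second direction goes back to von Mises \cite{vM}. Given observations $\zeta_1,\zeta_2,\ldots$ with common law $m_0$, their empirical measure $m^N=\frac1N\sum_{i=1}^N\delta_{\zeta_i}$ and a functional $U$ with derivative $\ld$, the problem is to show that
\begin{equation}\label{RN}
R_N:=U(m^N)-U(m_0)-\int_{\R^d}\ld(m_0,x)\,(m^N-m_0)(dx)
\end{equation}
is negligible compared with $N^{-1/2}$. The classical solution \cite{BS,Dudley} asks for differentiability in a norm for which $m^N-m_0$ is of order $N^{-1/2}$.

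Jourdain and Tse \cite[Theorem 3.1]{JT} found that, for i.i.d.\ observations, one can work with the total variation norm, although $m^N$ need not converge to $m_0$ in this norm. They make four assumptions. The linear functional derivative exists on a ball around $m_0$ in the Wasserstein space of order $\ell$; it grows at most like $|x|^{\ell/2}$; it is H\"older continuous with exponent $\alpha>1/2$ in a weighted total variation sense; and it is continuous at $m_0$ for the metric of the ball, uniformly in $x$ up to the weight. Flenghi and Jourdain \cite{FJ} extended this theorem to independent non-identically distributed observations, and to Markov chains which satisfy a geometric Lyapunov condition. For Markov chains they keep the fourth assumption and strengthen the third. Under absolute regularity, the much studied case is that of U-statistics and polynomial functionals, where the Hoeffding decomposition is available: see Yoshihara \cite{Yo}, Denker and Keller \cite{DK} and the recent work of Giraudo \cite{Gi}.

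In this paper we determine how much dependence the theorem of \cite{JT} tolerates. We keep only its first three assumptions, and consider stationary sequences for which the linear statistics have variances of order at most $1/N$. Theorem \ref{main} states that $\sqrt N R_N\to0$ in probability as soon as the coefficients of absolute regularity satisfy
\[
\beta(k)=o\big(k^{-1/(2\alpha+1)}\big).
\]
The exponent lies in $[1/3,1/2)$, so the coefficients may be far from summable. It does not depend on $\ell$, and $m_0$ needs no more moments than in the i.i.d.\ case. Theorem \ref{sharp} shows that, for every $\alpha$ and $\ell$, the result is false under $\beta(k)=O(k^{-1/(2\alpha+1)})$. For Harris ergodic chains, Theorem \ref{harris} shows that the CLT for linear functionals implies the CLT for the whole class, with no assumption on the speed of convergence or on the variances. These results contain Theorem 3.1 of \cite{JT} and the Markov chain theorem of \cite{FJ}.

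As in \cite{JT}, we go from $m_0$ to $m^N$ by inserting one observation at a time. The resulting increments are no longer martingale differences. We split them over dyadic time lags, in the spirit of the stochastic sewing lemma \cite{Le}, and use Berbee's coupling \cite{Berbee} at each lag. Two difficulties remain. First, the blocks on which the coupling fails may contain very large observations, for which the H\"older condition of \cite{JT} is too weak as it stands. We show that it improves itself, thanks to the symmetry of mixed second differences. Second, without the fourth assumption, nothing says a priori that the derivative along the path is close to $\ld(m_0,\cdot)$. We deduce this from the tightness of the fluctuations of the shifted functionals $U(\cdot+t\delta_x)$, and turn it into a variance bound by Grothendieck's inequality.

Section 2 contains the deterministic estimates. The main theorem and its optimality are proved in Section 3, and Section 4 deals with Markov chains.

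\subsection{Notations}
We fix $\ell\ge0$ and set $w(x):=1\vee|x|^{\ell/2}$ for $x\in\R^d$, so that $w\equiv1$ when $\ell=0$. We denote by $\cG$ the Banach space of Borel functions $g$ with $|g|_w:=\sup|g|/w<\infty$. For a signed measure $\sigma$ and $p\in[0,2]$, we write
\[
\la g,\sigma\ra:=\int g\,d\sigma,\qquad \|\sigma\|_p:=\la w^p,|\sigma|\ra .
\]
These weighted total variation norms increase with $p$. The set of probability measures with $\|\mu\|_2<\infty$ is $\cP_\ell(\R^d)$, and $m_0$ always belongs to it. The notation $a\lesssim a'$ means $a\le Ca'$, where $C$ may depend on $\ell$, $\alpha$, $U$ and the law of the sequence of observations.

We use the same metric $D$ on $\cP_\ell(\R^d)$ as \cite{JT}. If $m_0$ is discrete, $D(\mu,\nu)=\int(1+|y|^\ell)|\mu-\nu|(dy)$. Otherwise $D^{\ell\vee1}$ is the optimal transport cost for $|x-y|^\ell$ when $\ell>0$, and for $|x-y|\wedge1$ when $\ell=0$. In this second case, convergence for $D$ means weak convergence together with convergence of the moment of order $\ell$. Let $\kappa=1$ in the discrete case and $\kappa=\ell\vee1$ otherwise. Then $D^\kappa(\cdot,m_0)$ is convex, $D^\kappa(\mu,\nu)\lesssim\|\mu-\nu\|_2$, and $\|\cdot\|_2$ is bounded on each open ball $B(m_0,r)$ for $D$ (see \cite[Section 3]{JT}).

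\section{Linear functional derivatives and mixed increments}

A function $U:\cP_\ell(\R^d)\to\R$ has a linear functional derivative at $\mu$ if there is a Borel function $\ld(\mu)=\ld(\mu,\cdot)$, bounded by a multiple of $w^2$, such that
\[
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0^+}U\big(\mu+\varepsilon(\nu-\mu)\big)=\Big\la\ld(\mu),\nu-\mu\Big\ra,\qquad \nu\in\cP_\ell(\R^d).
\]
By \cite[Theorem 2.3]{JT}, if the derivative exists on the segment $[\mu,\mu']$ with a uniform bound of this form, then
\begin{equation}\label{ftc0}
U(\mu')-U(\mu)=\int_0^1\Big\la\ld\big(\mu+s(\mu'-\mu)\big),\mu'-\mu\Big\ra\,ds.
\end{equation}
All functionals are assumed measurable for the $\sigma$-field generated by the maps $\mu\mapsto\mu(A)$, so that $U(m^N)$ is a random variable.

\begin{definition}[Class $\cC_\alpha(m_0)$]
Let $\alpha\in(1/2,1]$. We say that $U\in\cC_\alpha(m_0)$ if there are $r>0$ and $C<\infty$ such that $U$ has a linear functional derivative on $B(m_0,r)$ and, for all $\mu,\mu'\in B(m_0,r)$ and $x\in\R^d$,
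\begin{gather}
\Big|\ld(\mu,x)\Big|\le Cw(x),\label{growth}\\
\Big|\ld(\mu',x)-\ld(\mu,x)\Big|\le C\Big(w(x)^2\|\mu'-\mu\|_0^\alpha+w(x)^{2-2\alpha}\|\mu'-\mu\|_2^\alpha\Big).\label{holder}
\end{gather}
\end{definition}

Up to the value of $C$, these are the first three assumptions of \cite[Theorem 3.1]{JT}. The class contains the linear functionals $\mu\mapsto\la g,\mu\ra$, $g\in\cG$. In the rest of the section we fix $U\in\cC_\alpha(m_0)$ and set
\[
\theta:=\frac{\alpha}{1+\alpha},\qquad \Omega(\sigma):=\|\sigma\|_{2-2\alpha}\|\sigma\|_2^\alpha\le\|\sigma\|_2^{1+\alpha}.
\]
On nonnegative measures, $\Omega$ is nondecreasing and homogeneous of degree $1+\alpha$.

It is convenient to drop the constraint on the total mass. For $\rho>0$, let $\cO(\rho)$ be the convex set of nonnegative measures $\mu$ such that $\|\mu-m\|_2\le\rho$ for some $m\in B(m_0,r/2)$. We write $\bar\mu=\mu/\mu(\R^d)$.

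\begin{lemma}\label{ext}
There is $\rho\in(0,1/10)$ such that
\[
U(\mu):=U(\bar\mu),\qquad f(\mu,x):=\frac1{\mu(\R^d)}\Big(\ld(\bar\mu,x)-\Big\la\ld(\bar\mu),\bar\mu\Big\ra\Big)
\]
are well defined for $\mu\in\cO(5\rho)$. The function $f$ is jointly measurable, and \eqref{ftc0}, \eqref{growth} and \eqref{holder} hold on $\cO(5\rho)$ with $f$ in place of $\ld$ and a larger constant $C$.
\end{lemma}

\begin{proof}
On $\cO(1/2)$ the total mass is at least $1/2$ and $\|\cdot\|_2$ is bounded. Hence $\|\bar\mu'-\bar\mu\|_p\lesssim\|\mu'-\mu\|_p$ on this set, for $p\in[0,2]$. Since $D^\kappa\lesssim\|\cdot\|_2$, we have $\bar\mu\in B(m_0,r)$ for all $\mu\in\cO(5\rho)$ if $\rho$ is small. The bound \eqref{growth} for $f$ is clear. When $\mu$ is replaced by $\mu'$, the factor $1/\mu(\R^d)$ changes by $O(\|\mu'-\mu\|_0)$ and the centring term by $O(\|\mu'-\mu\|_2^\alpha)$, which gives \eqref{holder}.

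Let $\sigma=\mu'-\mu$ and $\mu_s=\mu+s\sigma$. Then $s\mapsto\bar\mu_s$ is a smooth monotone parametrisation of $[\bar\mu,\bar\mu']$, with velocity $(\sigma-\sigma(\R^d)\bar\mu_s)/\mu_s(\R^d)$. So \eqref{ftc0} for $f$ follows by a change of variables. Last, $\mu(\R^d)f(\mu,x)$ is the limit of $j\,[U(\bar\mu+(\delta_x-\bar\mu)/j)-U(\bar\mu)]$ as $j\to\infty$, whence the measurability.
\end{proof}

From now on, \eqref{ftc0}--\eqref{holder} are used for $f$. The next lemma eliminates the first term in \eqref{holder}, by inserting the mass in decreasing order of $w$.

\begin{lemma}\label{taylor}
Let $\sigma\ge0$ be such that $\mu+\sigma'\in\cO(5\rho)$ whenever $0\le\sigma'\le\sigma$. Then
\[
|U(\mu+\sigma)-U(\mu)-\la f(\mu),\sigma\ra|\lesssim\Omega(\sigma).
\]
\end{lemma}

\begin{proof}
For $j\ge0$, let $\sigma_j$ be the restriction of $\sigma$ to $\{w\ge2^j\}$. If $w(x)<2^{j+1}$, then $\|\sigma_j\|_0\le4w(x)^{-2}\|\sigma\|_2$. By \eqref{holder}, for such $x$ and $0\le\sigma'\le\sigma_j$, we get $|f(\mu+\sigma',x)-f(\mu,x)|\lesssim w(x)^{2-2\alpha}\|\sigma\|_2^\alpha$. Thus, by \eqref{ftc0},
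\[
|U(\mu+\sigma_j)-U(\mu+\sigma_{j+1})-\la f(\mu),\sigma_j-\sigma_{j+1}\ra|\lesssim\|\sigma_j-\sigma_{j+1}\|_{2-2\alpha}\|\sigma\|_2^\alpha .
\]
We sum over $j$, using $\sigma_0=\sigma$ and $|U(\mu+\sigma_j)-U(\mu)|\lesssim\|\sigma_j\|_1\to0$.
\end{proof}

We now consider the mixed increment
\[
\Delta_\mu(\sigma,\tau):=U(\mu+\sigma+\tau)-U(\mu+\sigma)-U(\mu+\tau)+U(\mu),
\]
which is symmetric in $(\sigma,\tau)$. We adapt two classical arguments: Landau's interpolation inequality for \eqref{landau}, and the doubling argument behind Marchaud's inequality for \eqref{doubling}.

\begin{lemma}\label{mixed}
Let $\mu\in\cO(3\rho)$, $M\ge1$, and let $\sigma,\tau\ge0$ satisfy $M(\|\sigma\|_2\vee\|\tau\|_2)\le\rho$. Then
\begin{align}
|\Delta_\mu(\sigma,\tau)-\la f(\mu+\sigma)-f(\mu),\tau\ra|&\lesssim\Omega(\tau),\label{deltaf}\\
|\Delta_\mu(\sigma,\tau)|&\lesssim\|\sigma\|_2\|\tau\|_1^\theta,\label{landau}\\
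|\Delta_\mu(\sigma,\tau)|&\lesssim(\log M)\big(\Omega(\sigma)+\Omega(\tau)\big)+M^{\theta-1}\|\sigma\|_2\|\tau\|_1^\theta.\label{doubling}
\end{align}
\end{lemma}

\begin{proof}
Lemma \ref{taylor}, applied at $\mu$ and at $\mu+\sigma$, gives \eqref{deltaf}. Exchanging the roles of $\sigma$ and $\tau$ in it, we deduce that
\begin{equation}\label{scale}
|\Delta_\mu(L\sigma,\tau)-L\Delta_\mu(\sigma,\tau)|\lesssim L^{1+\alpha}\Omega(\sigma)\qquad\text{if }L\ge1\text{ and }L\|\sigma\|_2\le\rho.
\end{equation}
Let $s=\|\sigma\|_2$ and $t=\|\tau\|_1\le1$, which we may assume positive, and let $L=\rho t^{1-\theta}/s$. By \eqref{growth}, both $|\Delta_\mu(\sigma,\tau)|$ and $|\Delta_\mu(L\sigma,\tau)|$ are $\lesssim t$. If $L<1$, then $t\le st^\theta/\rho$. If $L\ge1$, then \eqref{scale} and $\alpha(1-\theta)=\theta$ give $|\Delta_\mu(\sigma,\tau)|\lesssim t/L+L^\alpha s^{1+\alpha}\lesssim st^\theta$. This proves \eqref{landau}.

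Let $j=\lfloor\log_2M\rfloor$ and $d_i=4^{-i}\Delta_\mu(2^i\sigma,2^i\tau)$ for $0\le i\le j$. Using \eqref{scale} with $L=2$ in each of the two arguments, we find, for $i<j$,
\[
|d_{i+1}-d_i|\lesssim2^{i(\alpha-1)}\big(\Omega(\sigma)+\Omega(\tau)\big)\le\Omega(\sigma)+\Omega(\tau).
\]
Moreover $|d_j|\lesssim2^{j(\theta-1)}st^\theta$ by \eqref{landau}, and \eqref{doubling} follows.
\end{proof}

\begin{proposition}\label{key}
Let $\mu,\mu'\in\cO(\rho)$.
\begin{enumerate}[(i)]
\item If $N\ge1$ and $w(x)\le\sqrt N$, then
\[
|f(\mu',x)-f(\mu,x)|\lesssim w(x)\big(N^{(1-\theta)/2}\|\mu'-\mu\|_2+N^{1/2-\alpha}\big).
\]
\item Let $\nu=\nu_1+\nu_2$ with $\nu_1,\nu_2\ge0$ and $|\mu'-\mu|\le\nu$. Let $M>0$ satisfy $M\|\nu\|_2\le\rho$, and set $c(M):=1+\log^+M+M^{\alpha-1}$. Then
\[
\la|f(\mu')-f(\mu)|,\nu\ra\lesssim c(M)\big(\Omega(\nu_1)+\Omega(\nu_2)\big)+M^{\theta-1}\|\nu_1\|_2\|\nu_2\|_1^\theta .
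\]
\end{enumerate}
\end{proposition}

\begin{proof}
If $\|\mu'-\mu\|_2\le\rho$, then $\mu_*:=\mu\wedge\mu'$ belongs to $\cO(2\rho)$, and both $\mu$ and $\mu'$ are of the form $\mu_*+\sigma$ with $0\le\sigma\le|\mu'-\mu|$. In this case it is enough to estimate $f(\mu_*+\sigma)-f(\mu_*)$.

(i) By \eqref{growth} we may assume $\|\mu'-\mu\|_2\le\rho$. Take $\tau=t\delta_x$ with $t=\rho/(w(x)\sqrt N)$. Then $\|\tau\|_2\le\rho$, $\|\tau\|_1=\rho/\sqrt N$ and $\Omega(\tau)=t^{1+\alpha}w(x)^2$. By \eqref{deltaf} and \eqref{landau},
\[
t\,|f(\mu_*+\sigma,x)-f(\mu_*,x)|\lesssim N^{-\theta/2}\|\sigma\|_2+t^{1+\alpha}w(x)^2.
\]
We divide by $t$ and note that $t^\alpha w(x)\le w(x)^{1-\alpha}N^{-\alpha/2}\le N^{1/2-\alpha}$.

(ii) Suppose first that $M\ge1$. Write $\sigma=\sigma_1+\sigma_2$ with $0\le\sigma_i\le\nu_i$, and add $\sigma_1$ and $\sigma_2$ to $\mu_*$ one after the other. Splitting $\nu_1$ and $\nu_2$ according to the sign of the integrand, we are left with a bounded number of terms
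\[
\la f(\tilde\mu+\sigma_i)-f(\tilde\mu),\tau\ra,\qquad \tilde\mu\in\cO(3\rho),\quad 0\le\tau\le\nu_j,\quad i,j\in\{1,2\}.
\]
By \eqref{deltaf}, such a term equals $\Delta_{\tilde\mu}(\sigma_i,\tau)+O(\Omega(\nu_j))$. If $i=j$, three applications of Lemma \ref{taylor} at $\tilde\mu$ give $|\Delta_{\tilde\mu}(\sigma_i,\tau)|\lesssim\Omega(\nu_i)$. If $i\ne j$, we use the symmetry of $\Delta_{\tilde\mu}$ to put the measure dominated by $\nu_1$ first, and apply \eqref{doubling}.

If $M<1$, cut $[\mu,\mu']$ into $J=\lceil1/M\rceil$ equal segments. On each of them, apply the case $M=1$ to $\nu_1/J$ and $\nu_2/J$. This gives the bound $J^{1-\alpha}(\Omega(\nu_1)+\Omega(\nu_2))+J^{1-\theta}\|\nu_1\|_2\|\nu_2\|_1^\theta$, and $J\le2/M$.
\end{proof}

\section{Central limit theorem over nonlinear functionals of dependent samples}

Let $(\zeta_i)_{i\ge1}$ be a strictly stationary sequence with marginal law $m_0$. We set $\cF_n=\sigma(\zeta_1,\ldots,\zeta_n)$, with $\cF_0$ trivial, and $S_n=\sum_{i=1}^n(\delta_{\zeta_i}-m_0)$. The coefficient of absolute regularity $\beta(k)\in[0,1]$ is the supremum over $n$ of the total variation distance between the joint law of $(\zeta_i)_{i\le n}$ and $(\zeta_i)_{i\ge n+k}$ and the product of their laws. It is nonincreasing in $k$.

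\begin{theorem}\label{main}
Let $\ell\ge0$, $m_0\in\cP_\ell(\R^d)$ and $\alpha\in(1/2,1]$. Suppose that
\begin{gather}
\beta(k)=o\big(k^{-1/(2\alpha+1)}\big)\quad\text{as }k\to\infty,\label{rate}\\
\forall g\in\cG,\qquad\sup_{n\ge1}\frac1n\Var\Big(\sum_{i=1}^ng(\zeta_i)\Big)<\infty.\label{var}
\end{gather}
Then, for every $U\in\cC_\alpha(m_0)$, the remainder \eqref{RN} satisfies $\sqrt NR_N\to0$ in probability. In particular, for $\Sigma\ge0$,
\[
\sqrt N\big(U(m^N)-U(m_0)\big)\tod\cN(0,\Sigma)\quad\text{if and only if}\quad\sqrt N\Big\la\ld(m_0),m^N-m_0\Big\ra\tod\cN(0,\Sigma).
\]
\end{theorem}

\begin{remark}
For i.i.d.\ observations, \eqref{rate} and \eqref{var} hold trivially, and we obtain \cite[Theorem 3.1]{JT} without its fourth assumption. The range of $\alpha$ cannot be enlarged: the functional $U(\mu)=\sum_x\mu(\{x\})^{3/2}$ satisfies \eqref{growth} and \eqref{holder} with $\alpha=1/2$, and $\sqrt NR_N=1$ for i.i.d.\ samples from an atomless law. Condition \eqref{var} only concerns linear statistics. Outside the Markov setting of Section 4, we leave open whether it can be weakened to the tightness of $(n^{-1/2}\la g,S_n\ra)_n$ for each $g\in\cG$.
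\end{remark}

\begin{proof}
Subtracting an affine functional, we may assume that $U(m_0)=0$ and $\ld(m_0)=0$. Then $f(m_0)=0$, and we must show that $\sqrt NU(m^N)\to0$ in probability. Set
\[
b:=\frac1{2\alpha+1},\qquad Q:=N^{1/(1+b)},\qquad\text{so that}\qquad N^{(1-\theta)/2}=\frac NQ,\qquad Q^{\alpha-b}=N^{\alpha-1/2}.
\]
We have $N\beta(k)/k=(Q/k)^{1+b}k^b\beta(k)$. By \eqref{rate}, we can therefore choose powers of two $q=q_N\le Q$ such that
\begin{equation}\label{q}
q/Q\to0\qquad\text{and}\qquad N\beta(q)/q\to0.
\end{equation}
Since $\|m_0\|_2<\infty$, we can also choose $\varepsilon_N\in(0,1]$ tending to $0$ so slowly that
\begin{equation}\label{eps}
\varepsilon_N^{-2}\la w^21_{\Gamma_N^c},m_0\ra\to0,\qquad\text{where }\Gamma_N:=\{w\le\varepsilon_N\sqrt N\}.
\end{equation}
Then $Nm_0(\Gamma_N^c)\to0$ and $\sqrt N\la w1_{\Gamma_N^c},m_0\ra\to0$.

\medskip\noindent{\bf First step: localisation and expansion along the sample.}\\
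The sequence is ergodic because $\beta(k)\to0$. By the ergodic theorem, and Scheff\'e's lemma in the discrete case, $D(m^i,m_0)\to0$ a.s. By convexity, $D^\kappa(m_0+S_i/N,m_0)\le\frac iND^\kappa(m^i,m_0)$, and the maximum of the right-hand side over $i\le N$ tends to $0$ a.s. Let $T$ be the largest integer in $[0,N]$ such that $m_0+S_i/N\in B(m_0,r/2)$ for all $i\le T$, and let
\[
\mu_i:=m_0+S_{i\wedge T}/N,\qquad G_N:=\{T=N\}\cap\{\zeta_1,\ldots,\zeta_N\in\Gamma_N\}.
\]
Then $\mu_i$ is $\cF_i$-measurable and lies in $B(m_0,r/2)$. Moreover $\bP(G_N)\to1$, and $\mu_N=m^N$ on $G_N$.

Call a deterministic pair $(n,\gamma)$ \emph{admissible} if $n\in\{0,\ldots,N\}$ and $\gamma$ is a nonnegative measure with $\|\gamma\|_2\le\rho$. For such a pair, set
\[
\Xi(n,\gamma):=\sqrt N\big(U(\mu_n+\gamma)-U(m_0+\gamma)\big),\qquad h_i:=f(\mu_i+\gamma)1_{\Gamma_N}.
\]
We write $o_{\bP}(1)$ for a term which tends to $0$ in probability as $N\to\infty$, uniformly over admissible pairs.

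On $G_N$, express $U(\mu_i+\gamma)-U(\mu_{i-1}+\gamma)$ by \eqref{ftc0}, and replace the measure argument of $f$ by $\mu_{(i-2)^+}+\gamma$. By \eqref{holder}, the error is $\lesssim N^{-1-\alpha}(w(\zeta_i)^2+w(\zeta_{i-1})^2)$, the last term being absent for $i=1$. Multiplying $f$ by $1_{\Gamma_N}$ causes a further error $\lesssim N^{-1}\la w1_{\Gamma_N^c},m_0\ra$. Since $\alpha>1/2$, summing over $i\le n$ gives
\begin{equation}\label{step1}
\Xi(n,\gamma)=\frac1{\sqrt N}\sum_{i=1}^n\la h_{(i-2)^+},\delta_{\zeta_i}-m_0\ra+o_{\bP}(1).
\end{equation}

\medskip\noindent{\bf Second step: dyadic lags and coupling.}\\
In the rest of the proof, $k$ ranges over $\{1,2,4,\ldots,q\}$. Let $\cI_k$ be the family of nonempty blocks $I=\{jk+1,\ldots,(j+1)k\}\cap[1,N]$, $j\ge0$. There are at most $2N/k$ of them, and blocks of different levels $k$ are regarded as distinct. For $i$ in the block of index $j$, let $\pi_k(i)=(j-1)^+k$. Then $\pi_1(i)=(i-2)^+$. Both $\pi_k$ and $\pi_{2k}$ are constant on each $I\in\cI_k$, and $0\le\pi_k-\pi_{2k}\le2k$. For $I\in\cI_k$, define
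\[
g_I:=\begin{cases}h_{\pi_k(I)}-h_{\pi_{2k}(I)}&\text{if }k<q,\\ h_{\pi_q(I)}&\text{if }k=q,\end{cases}
\qquad S_I:=\sum_{i\in I,\ i\le n}(\delta_{\zeta_i}-m_0).
\]
The function $g_I$ is $\cF_{\pi_k(I)}$-measurable. By telescoping, the sum in \eqref{step1} is $\sum_k\sum_{I\in\cI_k}\la g_I,S_I\ra$.

Let $(\eta_I)$ be independent uniform variables, independent of the observations. By Berbee's lemma (\cite{Berbee}, \cite[Lemma 5.1]{Rio}), for each $I\in\cI_k$ there is a vector $(\zeta_i^I)_{i\in I}$ with the following properties. It is a function of $\eta_I$ and $(\zeta_i)_{i\le\max I}$, it has the law of $(\zeta_i)_{i\in I}$, it is independent of $\cF_{\pi_k(I)}$, and the event $E_I:=\{(\zeta^I_i)_{i\in I}\ne(\zeta_i)_{i\in I}\}$ has probability at most $\beta(k)$. Let $S_I^*$ be defined like $S_I$ with these copies. Then
\begin{equation}\label{step2}
\Xi(n,\gamma)=\sum_{k\le q}(Z_k+V_k)+o_{\bP}(1),
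\end{equation}
where
\[
Z_k:=\frac1{\sqrt N}\sum_{I\in\cI_k}\la g_I,S_I^*\ra,\qquad V_k:=\frac1{\sqrt N}\sum_{I\in\cI_k}\la g_I,S_I-S_I^*\ra .
\]
Let $I',I\in\cI_k$ have indices $j'\le j-2$. Then $\la g_{I'},S^*_{I'}\ra$ and $g_I$ are measurable for $\cF_{\pi_k(I)}\vee\sigma(\eta_{I'})$, while $S_I^*$ is centred and independent of this $\sigma$-field. Hence non-adjacent terms of $Z_k$ are orthogonal. By Lemma \ref{groth} in the Appendix,
\begin{equation}\label{Zk}
\E[Z_k^2]\lesssim\max_{I\in\cI_k}\ \sup_{x\in\R^d}\E\Big[\frac{g_I(x)^2}{w(x)^2}\Big].
\end{equation}

\medskip\noindent{\bf Third step: the terms $Z_k$ for $k<q$.}\\
We have $|g_I|\lesssim w$, $g_I=0$ outside $\Gamma_N$, and $\E\|\mu_{\pi_k(I)}-\mu_{\pi_{2k}(I)}\|_2\lesssim k/N$. Proposition \ref{key}(i) then shows that
\[
\E\Big[\frac{g_I(x)^2}{w(x)^2}\Big]\lesssim\E\Big[\frac{|g_I(x)|}{w(x)}\Big]\lesssim\frac kQ+N^{1/2-\alpha}.
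\]
Summing over the dyadic values of $k$, we get
\begin{equation}\label{step3}
\sum_{k<q}\E|Z_k|\lesssim(q/Q)^{1/2}+N^{1/4-\alpha/2}\log N\longrightarrow0.
\end{equation}

\medskip\noindent{\bf Fourth step: the coupling errors $V_k$.}\\
By \eqref{q}, $\bP(V_q\ne0)\le2N\beta(q)/q\to0$. Now fix $k<q$ and set
\[
u:=\frac kN,\qquad v:=k^{(1-b)/2},\qquad\lambda:=Nk^{-1-b}=(Q/k)^{1+b}\ge1.
\]
Note that $u/v=(\lambda N)^{-1/2}$, and that $u\le\lambda^{-1/2}$ since $v\le\sqrt N$. For $I\in\cI_k$, let $\Lambda$ be the restriction to $\Gamma_N$ of the measure
\[
\frac1N\bigg(\sum_{\pi_{2k}(I)<i\le\pi_k(I)}\delta_{\zeta_i}+\sum_{i\in I}\delta_{\zeta_i}+\sum_{i\in I}\delta_{\zeta_i^I}\bigg).
\]
We omit the dependence on $I$ from the notation, and define
\[
\nu_1:=2um_0+1_{\{w\le v\}}\Lambda,\qquad\nu_2:=1_{\{w>v\}}\Lambda,\qquad\nu:=\nu_1+\nu_2,
\]
\[
a:=\|\nu\|_2,\qquad Y:=1+\frac{\|\nu_1\|_2+v\|\nu_2\|_1}u,\qquad M:=\frac\rho{a+\lambda^{-1/2}}.
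\]
On $G_N$ we have $|\mu_{\pi_k(I)}-\mu_{\pi_{2k}(I)}|\le\nu$ and $|\la g_I,S_I-S_I^*\ra|\le N1_{E_I}\la|g_I|,\nu\ra$. Proposition \ref{key}(ii) gives
\begin{equation}\label{Vk}
1_{G_N}|V_k|\lesssim\sqrt N\sum_{I\in\cI_k}1_{E_I}\Big(c(M)\Omega(\nu_1)+c(M)\Omega(\nu_2)+M^{\theta-1}\|\nu_1\|_2\|\nu_2\|_1^\theta\Big).
\end{equation}
The right-hand side does not depend on $(n,\gamma)$. Let $e_1(k)$, $e_2(k)$, $e_3(k)$ be the expectations of its three parts.

We first bound the moments of $Y$ and $a$. Each of the three sums in $\Lambda$ is distributed like a sum over at most $2k$ consecutive observations. By \eqref{unifvar}, every nonnegative Borel function $g$ therefore satisfies
\[
\E\la g,\Lambda\ra\le4u\la g,m_0\ra,\qquad\Var\la g,\Lambda\ra\lesssim|g1_{\Gamma_N}|_w^2\,k/N^2 .
\]
The choice $g=w\,(w\wedge v)$ gives $\E Y\lesssim1$ and $\Var Y\lesssim v^2/k=k^{-b}$. Hence $\E[1_{E_I}Y^2]\lesssim\beta(k)+k^{-b}\lesssim k^{-b}$, and
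\begin{equation}\label{Y}
\sum_{I\in\cI_k}\E[1_{E_I}Y^2]\lesssim\lambda.
\end{equation}
The choice $g=w^2$ gives $\E a\lesssim u$ and $\E a^2\lesssim u^2+\varepsilon_N^2u\le u\chi_N$, where $\chi_N:=q/N+\varepsilon_N^2\to0$. By H\"older's inequality $\E a^{\alpha+1/2}\le(\E a)^{3/2-\alpha}(\E a^2)^{\alpha-1/2}$, so that
\begin{equation}\label{a}
\sum_{I\in\cI_k}\E\big[a^{\alpha+1/2}+a^2\big]\lesssim\chi_N^{\alpha-1/2}.
\end{equation}
We also have the pointwise bounds
\[
\|\nu_1\|_2\le uY,\qquad\|\nu_2\|_1\le(\lambda N)^{-1/2}Y,\qquad a\le\|\nu_1\|_2+\sqrt N\|\nu_2\|_1\le2\lambda^{-1/2}Y,
\]
and consequently $M\le\lambda^{1/2}\wedge a^{-1}$ and $M^{-1}\lesssim(\lambda^{-1/2}Y)\wedge(1+a)$.

For the first part of \eqref{Vk}, we use $c(M)\lesssim(1+\log\lambda)Y^{1-\alpha}$ and $\Omega(\nu_1)\le(uY)^{1+\alpha}$. By \eqref{Y},
\[
e_1(k)\lesssim(1+\log\lambda)\sqrt N\lambda u^{1+\alpha}\lesssim\big(1+\log(Q/k)\big)(k/Q)^{\alpha-b}.
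\]
For the second part, $\nu_2$ is carried by $\{w>v\}$, so $\Omega(\nu_2)\le v^{1-2\alpha}\|\nu_2\|_1a^\alpha$. Moreover $c(M)\lesssim1+\log^+(1/a)+a^{1-\alpha}$, and since $2\alpha>\alpha+1/2$, this gives $(c(M)a^\alpha)^2\lesssim a^{\alpha+1/2}+a^2$. By the Cauchy--Schwarz inequality, \eqref{Y} and \eqref{a},
\[
e_2(k)\le v^{1-2\alpha}\lambda^{-1/2}\sum_{I\in\cI_k}\E\big[1_{E_I}Yc(M)a^\alpha\big]\lesssim k^{-(1-b)(\alpha-1/2)}\chi_N^{(2\alpha-1)/4}.
\]
For the third part, $M^{\theta-1}\|\nu_1\|_2\|\nu_2\|_1^\theta\lesssim\lambda^{-1/2}uN^{-\theta/2}Y^2$, and \eqref{Y} yields
\[
e_3(k)\lesssim\lambda^{1/2}uN^{(1-\theta)/2}=(k/Q)^{(1-b)/2}.
\]
Since $b<\alpha$, $b<1$, $q/Q\to0$ and $\chi_N\to0$, the sums of these three bounds over dyadic $k<q$ tend to $0$. With \eqref{step2}, \eqref{Zk} and \eqref{step3}, we conclude that
\begin{equation}\label{step4}
\Xi(n,\gamma)=Z_q+o_{\bP}(1)\qquad\text{and}\qquad\E[Z_q^2]\lesssim1,
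\end{equation}
uniformly over admissible pairs.

\medskip\noindent{\bf Fifth step: convergence of the derivative along the path.}\\
Fix $K\ge1$, and let $N$ be so large that $K\varepsilon_N\le\rho$. For $x\in\Gamma_N$ and $0\le n\le N$, let $t=K/(w(x)\sqrt N)$. The pair $(n,t\delta_x)$ is admissible. Apply Lemma \ref{taylor} to $\sigma=t\delta_x$, at $\mu_n$ and at $m_0$, and subtract. Since $f(m_0)=0$,
\[
tf(\mu_n,x)=N^{-1/2}\big(\Xi(n,t\delta_x)-\Xi(n,0)\big)+O\big(t^{1+\alpha}w(x)^2\big).
\]
Dividing by $tw(x)=K/\sqrt N$ and recalling \eqref{growth}, we obtain
\[
\frac{|f(\mu_n,x)|}{w(x)}\lesssim1\wedge\Big(\frac{|\Xi(n,t\delta_x)|+|\Xi(n,0)|}K+K^\alpha N^{1/2-\alpha}\Big).
\]
By \eqref{step4}, it follows that
\[
\limsup_{N\to\infty}\ \max_{0\le n\le N}\ \sup_{x\in\Gamma_N}\E\Big[\frac{f(\mu_n,x)^2}{w(x)^2}\Big]\lesssim\frac1{K^2}.
\]
The implicit constant does not depend on $K$, so the left-hand side vanishes. For the pair $(n,\gamma)=(N,0)$, the estimate \eqref{Zk} now gives $\E[Z_q^2]\to0$. By \eqref{step4}, $\Xi(N,0)\to0$ in probability, and $\Xi(N,0)=\sqrt NU(m^N)$ on $G_N$.
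\end{proof}

In particular, the condition of Doukhan, Massart and Rio for linear statistics, written with the coefficients $\beta(k)$, suffices for the whole nonlinear class. For $\ell=0$ it reduces to $\sum_k\beta(k)<\infty$.

\begin{corollary}
Let $\mathcal Q(s)=\inf\{t\ge0:m_0(w>t)\le s\}$, and suppose that $\sum_{k\ge1}\int_0^{\beta(k)}\mathcal Q(s)^2ds<\infty$. Let $\alpha\in(1/2,1]$, $U\in\cC_\alpha(m_0)$ and $g=\ld(m_0)$. Then
\[
\sqrt N\big(U(m^N)-U(m_0)\big)\tod\cN\Big(0,\Var g(\zeta_1)+2\sum_{k\ge1}\Cov\big(g(\zeta_1),g(\zeta_{1+k})\big)\Big).
\]
\end{corollary}

\begin{proof}
Since $\mathcal Q\ge1$ on $(0,1)$, the nonincreasing sequence $\beta(k)$ is summable, hence $o(1/k)$. Rio's covariance inequality \cite[Theorem 1.1]{Rio} gives $|\Cov(h(\zeta_1),h(\zeta_{1+k}))|\le2|h|_w^2\int_0^{\beta(k)}\mathcal Q^2$ for $h\in\cG$, whence \eqref{var}. The CLT for $\la g,S_N\ra/\sqrt N$, with the stated variance, is \cite[Theorem 1]{DMR}.
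\end{proof}

We now show that \eqref{rate} cannot be weakened, even when all linear statistics have the same variances and limit laws as in the i.i.d.\ case. The construction uses random arithmetic progressions modulo one, a classical source of pairwise independent variables (see for instance \cite{Janson}). We write it for $d=1$; for larger $d$ it applies to the first coordinate.

\begin{theorem}[Optimality of the rate]\label{sharp}
Let $\ell\ge0$, $\alpha\in(1/2,1]$, and let $m_0$ be the uniform law on $[0,1)$. There are a strictly stationary, pairwise independent sequence with marginal $m_0$ and a nonnegative functional $U\in\cC_\alpha(m_0)$ such that
\begin{enumerate}[(i)]
\item $\beta(k)=O(k^{-1/(2\alpha+1)})$;
\item $\sqrt N\la g,m^N-m_0\ra\tod\cN(0,\Var g(\zeta_1))$ for every $g\in\cG$;
\item $U(m_0)=0$ and $\ld(m_0)=0$, but $\liminf_{N}\bP\big(\sqrt NU(m^N)\ge2^{-10}\big)>0$.
\end{enumerate}
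In particular, $\sqrt N(U(m^N)-U(m_0))$ does not converge to a centred Gaussian law, degenerate or not.
\end{theorem}

\begin{proof}
\noindent{\bf First step: the sequence.}\\
Let $b=1/(2\alpha+1)$. Consider independent variables $A_s,B_s,L_s$, $s\in\Z$, where $A_s$ and $B_s$ have law $m_0$, and $L_s$ is integer valued with $\bP(L_s\ge t)=t^{-1-b}$ for integers $t\ge1$. Set
\[
s(i):=\min\{s\le i:s+L_s>i\},\qquad\zeta_i:=A_{s(i)}+(i-s(i))B_{s(i)}\mod1.
\]
The minimum exists a.s.\ by the Borel--Cantelli lemma, and the sequence is stationary. For distinct integers $t,t'$, the pair $(A_s+tB_s,A_s+t'B_s)$ is uniform modulo $1$. So, given $(L_s)$, the $\zeta_i$ are pairwise independent with law $m_0$, and the same holds unconditionally.

The variables $(\zeta_i)_{i\le n}$ only depend on the indices $s\le n$. Outside an event of probability at most $\sum_{t>k}t^{-1-b}$, the sequence $(\zeta_i)_{i\ge n+k}$ coincides with the one built from the indices $s>n$ alone. This proves (i).

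Let $g\in\cG$ be centred; it is bounded by some $C$ on $[0,1)$. Given $(L_s)$, the sums $\sum_{1\le i\le N,\,s(i)=s}g(\zeta_i)$, $s\in\Z$, are independent, centred and bounded by $CL_s$. Each has variance $\Var g(\zeta_1)$ times its number of terms. The conditional Lindeberg sum at level $\varepsilon$ is thus at most $\Var g(\zeta_1)\,N^{-1}\sum_{i=1}^N1_{\{CL_{s(i)}>\varepsilon\sqrt N\}}$, which tends to $0$ in $L^1$ by stationarity. This proves (ii).

\medskip\noindent{\bf Second step: the functional.}\\
Call $(x_1,x_2,x_3)$ \emph{resonant} if $c_1x_1+c_2x_2+c_3x_3\in\Z$ for some $c\in\Z^3\setminus\{0\}$. For $j\in\{4,8,16,\ldots\}$, let $H_j(\mu)$ be the probability that no three among $j$ independent draws from $\mu$ form a resonant triple. Then $H_j(m_0)=1$ and $H_{2j}\le H_j^2$. Let $\varphi:[0,1]\to[0,1]$ be smooth, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,1]$, and set
\[
U(\mu):=\sum_{j\in\{4,8,16,\ldots\}}j^{-1-\alpha}\varphi(H_j(\mu)).
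\]
The functional $H_j$ is the integral of a symmetric $[0,1]$-valued kernel against $\mu^{\otimes j}$. It is $j$-Lipschitz for $\|\cdot\|_0$, and it has a linear functional derivative which is bounded by $j$ and $j^2$-Lipschitz. The derivative $f_j$ of the term of index $j$ in $U$ therefore satisfies
\begin{equation}\label{fj}
|f_j|\lesssim j^{-\alpha},\qquad|f_j(\mu',x)-f_j(\mu,x)|\lesssim j^{-\alpha}\wedge\big(j^{1-\alpha}\|\mu'-\mu\|_0\big)\le\|\mu'-\mu\|_0^\alpha.
\end{equation}
By uniform convergence, $\ld=\sum_jf_j$. If $f_j(\mu,\cdot)\ne0$, then $1/4<H_j(\mu)<1/2$, and so $H_{j'}(\mu)<1/4$ for all $j'>j$. Hence at most one $f_j$ is nonzero at each $\mu$, and \eqref{fj} shows that $U\in\cC_\alpha(m_0)$. Clearly $U$ and its derivative vanish at $m_0$.

\medskip\noindent{\bf Third step: the lower bound.}\\
Let $p=\lceil N^{1/(1+b)}\rceil$, and let $s^*$ be the first $s\ge1$ with $L_s\ge2p$. Then $\bP(s^*\le N/2)\to1-\exp(-2^{-2-b})>0$. Given $s^*$, each $L_s$ with $s<s^*$ is stochastically smaller than $L_0$. So the probability that $s+L_s>s^*+p$ for some $s<s^*$ is at most $\sum_{t>p}t^{-1-b}$, which tends to $0$. Thus, for large $N$ and with probability bounded away from $0$, the $p$ indices $i\in[s^*+p,s^*+2p)$ lie in $[1,N]$ and satisfy $s(i)=s^*$.

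Any three of the corresponding observations, distinct or not, form a resonant triple. Indeed, for integers $t_1,t_2,t_3$, the equations $c_1+c_2+c_3=c_1t_1+c_2t_2+c_3t_3=0$ have a nonzero integer solution. Let $j$ be the power of two in $[16N/p,32N/p)$. On the above event, $H_j(m^N)$ is at most the probability that a binomial variable with parameters $(j,p/N)$ is at most $2$. This is less than $1/4$ by Chebyshev's inequality. Hence
\[
U(m^N)\ge j^{-1-\alpha}\ge2^{-10}(p/N)^{1+\alpha}\ge2^{-10}N^{-1/2}.\qedhere
\]
\end{proof}

\begin{remark}
For $\alpha<1$, restoring the fourth assumption of \cite{JT} would not help. In that case \eqref{fj} can be summed over dyadic $j$ directly, without using $H_{2j}\le H_j^2$. The third step only needs resonances with $\max_i|c_i|\le p$, and $p\le j^3$ for large $N$. The $j$-tuples containing a resonance with $\max_i|c_i|\le j^3$ form a closed Lebesgue-null set. We may thus replace the kernel of $H_j$ by a continuous symmetric $[0,1]$-valued kernel which vanishes on this set and satisfies $H_j(m_0)>3/4$. Each $f_j$ then vanishes on a weak neighbourhood of $m_0$, so that $\sup_x|\ld(\mu,x)|\to0$ when $\mu\to m_0$ weakly.
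\end{remark}

\section{An application to Markov chains: a necessary and sufficient condition}

Let $(\zeta_i)_{i\ge0}$ be a Markov chain on $\R^d$ with kernel $P$ and invariant law $m_0$. We assume that it is Harris ergodic, that is, $\|P^n(x,\cdot)-m_0\|_0\to0$ for every $x$.

We recall the splitting construction (see \cite{Nummelin}, \cite[Section 17.3]{MT} or \cite{BLL}). There are a Borel set $A$ with $m_0(A)>0$, an integer $p\ge1$, a number $\varepsilon>0$ and a probability measure $\xi$ such that $P^p(x,\cdot)\ge\varepsilon\xi$ for $x\in A$. At each time $jp$ at which the chain is in $A$, a coin with success probability $\varepsilon$ is tossed. After a success, $\zeta_{(j+1)p}$ is drawn from $\xi$, and $(j+1)p$ is called a regeneration time. The chain remains Markov with kernel $P$ for the filtration in which this coin is revealed at time $(j+1)p$.

Start the chain from $\xi$, and let $0=T_0<T_1<\cdots$ be the regeneration times. The cycles $(\zeta_i)_{T_j\le i<T_{j+1}}$ are identically distributed and one-dependent, the process $(\zeta_{T_1+i})_{i\ge0}$ is independent of $T_1$, and
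\begin{equation}\label{kac}
\E_\xi[T_1]<\infty,\qquad m_0=\frac1{\E_\xi[T_1]}\E_\xi\Big[\sum_{0\le i<T_1}\delta_{\zeta_i}\Big].
\end{equation}
We set
\[
X_j(g):=\sum_{T_j\le i<T_{j+1}}\big(g(\zeta_i)-\la g,m_0\ra\big),\qquad W_j:=\sum_{T_j\le i<T_{j+1}}w(\zeta_i).
\]
We use two known results. First, by \cite[Section 4]{BLL}, for $g\in L^2(m_0)$ the sequence $\sqrt N\la g,m^N-m_0\ra$ converges in law to a centred, possibly degenerate, Gaussian variable if and only if $\E_\xi[X_0(g)^2]<\infty$. The limiting variance is then
\[
\Sigma(g):=\frac{\E_\xi[X_0(g)^2]+2\E_\xi[X_0(g)X_1(g)]}{\E_\xi[T_1]}.
\]
Second, if $\E_\xi[T_1^2]<\infty$, then the chain is ergodic of degree two, and its stationary version satisfies $\sum_k\beta(k)=\frac12\sum_k\int\|P^k(x,\cdot)-m_0\|_0\,m_0(dx)<\infty$ (see \cite[Section 6.4]{Nummelin}).

\begin{theorem}\label{harris}
Let $\ell\ge0$ and $\alpha\in(1/2,1]$. For a Harris ergodic chain with invariant law $m_0\in\cP_\ell(\R^d)$, the following statements are equivalent.
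\begin{enumerate}[(i)]
\item For the stationary chain and every $g\in\cG$, $\sqrt N\la g,m^N-m_0\ra$ converges in law to a centred Gaussian variable.
\item $\E_\xi[W_0^2]<\infty$.
\item For every initial law and every $U\in\cC_\alpha(m_0)$, $\sqrt N(U(m^N)-U(m_0))$ converges in law to a centred Gaussian variable.
\end{enumerate}
In this case, the limiting variance in (iii) is $\Sigma\big(\ld(m_0)\big)$.
\end{theorem}

\begin{proof}
Since $\cC_\alpha(m_0)$ contains the linear functionals, (iii) implies (i).

Assume (i). There is $j_0>p$ such that $P^j(x,A)\ge\varepsilon\xi P^{j-p}(A)\ge\varepsilon m_0(A)/2$ for all $x\in A$ and $j\ge j_0$. After each visit to $A$, the conditional probability of a regeneration within $j_0+2p$ steps is therefore at least $\varepsilon^2m_0(A)/2$. So the number of visits to $A$ before $T_1$ has a geometric tail. This number equals $X_0(1_A)+m_0(A)T_1$, and $X_0(1_A)$ is square integrable by (i). Hence $T_1$ is square integrable, and by (i) again so is $W_0=X_0(w)+\la w,m_0\ra T_1$. This is (ii).

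Assume (ii). Then $X_0(g)$ is square integrable for all $g\in\cG$, which gives (i). As $T_1\le W_0$, the stationary chain satisfies $\beta(k)=o(1/k)$, hence \eqref{rate}. Let us check \eqref{var} for a centred $g$ with $|g|\le w$. By \eqref{kac} and the Markov property,
\[
\E_{m_0}\Big[\Big(\sum_{0\le j<n}g(\zeta_j)\Big)^2\Big]=\frac1{\E_\xi[T_1]}\E_\xi\Big[\sum_{0\le i<T_1}\Big(\sum_{i\le j<i+n}g(\zeta_j)\Big)^2\Big].
\]
The absolute value of the inner sum on the right is at most $F_i+F$, where
\[
F_i:=\sum_{i\le j<(i+n)\wedge T_1}w(\zeta_j),\qquad F:=\max_{1\le J\le n}\Big|\sum_{j=1}^JX_j(g)\Big|+\max_{1\le j\le n}W_j.
\]
On the one hand, $\sum_{i<T_1}F_i^2\le W_0\sum_{i<T_1}F_i\le nW_0^2$. On the other hand, $F$ is independent of $T_1$. The $X_j(g)$ are centred by \eqref{kac}, and Doob's inequality, applied separately to the odd and the even cycles, gives $\E_\xi[F^2]\lesssim n$. So \eqref{var} holds, and Theorem \ref{main} gives (iii), with the stated variance, for the stationary chain.

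For any initial law, the law of $\zeta_n$ converges to $m_0$ in total variation. The chain can therefore be coupled with a stationary one so that they coincide after an a.s.\ finite time (see \cite[Chapter III]{Lindvall}). Almost surely, the two empirical measures then differ by $O(1/N)$ in $\|\cdot\|_2$ and eventually lie in $B(m_0,r)$. By \eqref{ftc0} and \eqref{growth}, the two values of $U$ differ by $O(1/N)$, which completes the proof.
\end{proof}

\begin{remark}
The proof shows that the linear CLT for the two functions $1_A$ and $w$ already implies (iii). Under the Lyapunov conditions of \cite{FJ}, the chain is Harris ergodic and (i) holds, as recalled there. Their H\"older condition bounds the left-hand side of \eqref{holder} by a multiple of $w(x)\|\sigma\|_{1/\alpha}^\alpha$, with $\sigma=\mu'-\mu$. It implies \eqref{holder}, because by H\"older's inequality
\[
w(x)\|\sigma\|_{1/\alpha}^\alpha\le\big(w(x)^2\|\sigma\|_0^\alpha\big)^{1-\frac1{2\alpha}}\big(w(x)^{2-2\alpha}\|\sigma\|_2^\alpha\big)^{\frac1{2\alpha}}.
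\]
Their Markov chain theorem is thus a particular case of Theorem \ref{harris}.
\end{remark}

\section{Appendix}

\begin{lemma}\label{groth}
Let $(\zeta_i)_{i\ge1}$ be strictly stationary with marginal $m_0\in\cP_\ell(\R^d)$, and assume \eqref{var}. There is $C<\infty$ such that
\begin{equation}\label{unifvar}
\E\big[\la g,S_n\ra^2\big]\le Cn|g|_w^2,\qquad g\in\cG,\quad n\ge1.
\end{equation}
Moreover, let $G$ be a jointly measurable random function, independent of $(\zeta_1,\ldots,\zeta_n)$, such that $|G|_w$ is bounded by a deterministic constant. Then, with $K_{\mathrm{Gr}}$ denoting Grothendieck's constant,
\[
\E\big[\la G,S_n\ra^2\big]\le K_{\mathrm{Gr}}\,Cn\sup_{x\in\R^d}\E\Big[\frac{G(x)^2}{w(x)^2}\Big].
\]
\end{lemma}

\begin{proof}
The bound \eqref{unifvar} is the uniform boundedness principle for the operators $g\mapsto n^{-1/2}\la g,S_n\ra$ from $\cG$ to $L^2(\bP)$.

Grothendieck's inequality (see \cite{Pisier}) states the following. If a finite real matrix satisfies $|\sum a_{ij}s_it_j|\le c$ for all $s_i,t_j\in[-1,1]$, then $|\sum a_{ij}(y_i,y_j)|\le K_{\mathrm{Gr}}\,c\max_i(y_i,y_i)$ for all vectors $y_i$ of a Hilbert space with inner product $(\cdot,\cdot)$.

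Suppose first that $G=w\sum_iy_i1_{A_i}$, for a finite deterministic Borel partition $(A_i)$ and random variables $y_i$. By \eqref{unifvar} and the Cauchy--Schwarz inequality, the matrix $a_{ij}=\E[\la w1_{A_i},S_n\ra\la w1_{A_j},S_n\ra]$ satisfies the above assumption with $c=Cn$. By independence,
\[
\E\big[\la G,S_n\ra^2\big]=\sum_{i,j}a_{ij}\E[y_iy_j]\le K_{\mathrm{Gr}}\,Cn\max_i\E[y_i^2].
\]

In general, take a refining sequence of finite partitions which generates the Borel $\sigma$-field. Define $G_l/w$ by averaging $G/w$ with respect to $m_0$ on each cell of the $l$-th partition, with the value $0$ on null cells. By Jensen's inequality, this does not increase $\sup_x\E[G(x)^2/w(x)^2]$. By martingale convergence and dominated convergence, $\E\la(G_l-G)^2,m_0\ra\to0$. Since $\E[\la G_l-G,S_n\ra^2]\le n^2\,\E\la(G_l-G)^2,m_0\ra$ by independence, we conclude by letting $l\to\infty$.
\end{proof}

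\end{document}
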